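# Mallows' $C_p$ tunes the lasso: oracle inequalities along the whole path, for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degrees-of-freedom formulas for the lasso and the generalized lasso are used to choose the tuning parameter by minimizing Mallows' $C_p$ (Stein's unbiased risk estimate) along the solution path. We prove that under Gaussian noise this rule works, with no assumption on the design or on the mean. With $p$ predictors and unit noise variance, the $C_p$-tuned lasso has risk at most
$$R+O\big(\sqrt R\,\log(e+R)\log p+(\log p\,\log\log p)^2\big),$$
where $R$ is the expected loss of the best point of the path, chosen in hindsight. The same holds for trend filtering. For an arbitrary generalized lasso with $m$ penalty terms, the excess risk is $O(\sqrt m\log m)$. Examples show that both bounds are sharp for $C_p$ up to logarithmic factors, and that a remainder of order $\log p$ cannot be avoided.

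## 1. Setting and results

Let $y=\mu+\varepsilon$, where $\mu\in\mathbb R^n$ is arbitrary and $\varepsilon\sim N(0,I_n)$. A known noise variance is reduced to this case by scaling. For $X\in\mathbb R^{n\times p}$, nonzero $D\in\mathbb R^{m\times p}$ and $\lambda>0$, the generalized lasso of Tibshirani and Taylor [19] is
$$\hat\beta_\lambda\in\arg\min_\beta\ \tfrac12\|y-X\beta\|^2+\lambda\|D\beta\|_1 .$$
The lasso is the case $D=I$, $m=p$. The fit $\hat\mu_\lambda=X\hat\beta_\lambda$ is unique.

Let $S$ be the support of $D\hat\beta_\lambda$, for any choice of solution, and let $D_{-S}$ consist of the remaining rows of $D$. Put
$$d_\lambda=\dim X\,\mathrm{null}(D_{-S}),\qquad \mathrm{Cp}(\lambda)=\|y-\hat\mu_\lambda\|^2+2d_\lambda-n,\qquad L(\lambda)=\|\hat\mu_\lambda-\mu\|^2 .$$
For the lasso, $d_\lambda$ is the rank of the selected columns.

For each *fixed* $\lambda$, $\mathbb E\,\mathrm{Cp}(\lambda)=\mathbb E L(\lambda)$ [8, 23, 19, 20]. On this basis, [19, §10.2] proposes to choose $\lambda$ by minimizing $\mathrm{Cp}$ over the path. Unbiasedness alone does not justify this. The lasso path can have $(3^p+1)/2$ segments [12], $d_\lambda$ jumps between them, and the minimization seeks out the places where $d_\lambda$ is accidentally small.

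Let $\hat\lambda$ be any measurable choice with $\mathrm{Cp}(\hat\lambda)\le\inf_\lambda\mathrm{Cp}(\lambda)+1$. The slack covers an infimum that is not attained. Write
$$\hat L=L(\hat\lambda),\qquad L^*=\inf_{\lambda>0}L(\lambda),\qquad R=\mathbb EL^*\le\inf_{\lambda>0}\mathbb EL(\lambda).$$
The *excess optimism* of [18] is $\mathbb E[\hat L-\mathrm{Cp}(\hat\lambda)]$. Throughout, $C$ denotes an absolute constant that may change between occurrences.

### Main results

The first theorem covers the lasso, the one-dimensional fused lasso, trend filtering of every order, and the outlier detection problem of [19].

**Theorem 1.** *Let $X$ and $\mu$ be arbitrary, and let $D$ have linearly independent rows. Put*
$$\kappa=\log(3m),\qquad \rho=\kappa^2\log^2(e\kappa),\qquad \Psi_x(u)=\sqrt{1+u}\,\big(\kappa\log(e+u)+\sqrt{\kappa x}\big)+x .$$

*(a) There is a mean-zero random variable $\Xi$, not depending on $\lambda$, with the following property. For each $x\ge1$, with probability at least $1-e^{-x}$, simultaneously for all $\lambda>0$,*
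$$|\mathrm{Cp}(\lambda)-L(\lambda)-\Xi|\le C\,\Psi_x(L(\lambda)),\tag{1}$$
$$d_\lambda-\dim X\,\mathrm{null}(D)\le C\big(\kappa(1+L(\lambda))+x\big).\tag{2}$$

*(b) On the same event, $\hat L\le L^*+C\big(\Psi_x(L^*)+\rho+\kappa x\big)$.*

*(c) Both $\mathbb E\hat L-R$ and the absolute value of the excess optimism are at most*
$$C\big(\kappa\sqrt R\,\log(e+R)+\rho\big).$$

In particular, $\mathbb E\hat L\le(1+\eta)R+C_\eta\,\rho$ for every $\eta>0$, where $C_\eta$ depends only on $\eta$. Hence $\mathbb E\hat L/R\to1$ along any sequence of problems with $R/\rho\to\infty$. The theorem needs no sparsity, column normalization, eigenvalue condition, relation between $n$ and $p$, or restriction on $\lambda$.

Any prediction bound proved for any choice of $\lambda$, even one that depends on $\mu$, therefore transfers to $\hat\lambda$ up to an additive $O(\rho)$. Here are two instances.

- Under a restricted eigenvalue condition, the lasso attains the minimax risk $s\log(ep/s)$ for $s$-sparse signals at a value of $\lambda$ that depends on $s$ [3]. So does the $C_p$-tuned lasso, once $s\gtrsim\log p\,(\log\log p)^2$.
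- Suitably tuned trend filtering of order $j$ attains the minimax loss $O_P(n^{1/(2j+3)})$ over total variation classes [17]. So does $C_p$-tuned trend filtering.

The second theorem covers every penalty matrix, including the fused lasso on any graph.

**Theorem 2.** *Let $X$, $\mu$ and $D$ be arbitrary. Put $q=\operatorname{rank}D$ and $H=q\log(2em/q)$, so that $H\le 2m$. For $x\ge1$, with probability at least $1-e^{-x}$,*
$$\hat L\le L^*+C\big(\sqrt H\log(eH)+\sqrt{Hx}+x\big).$$
*Both $\mathbb E\hat L-R$ and the absolute value of the excess optimism are at most $C\sqrt H\log(eH)$.*

The square roots in these theorems are necessary, and so is a term growing with $p$.

**Proposition 3.**

*(a) For all large $p$ there is a lasso problem with $L^*\le p$ in which $\hat L-L^*\ge\frac12\sqrt p$ with probability at least $0.1$.*

*(b) There are $c>0$ and lasso problems with $p\to\infty$ in which $\hat L\ge1.3\,L^*+c\log p$ with probability tending to one.*

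The noise variance need not be known. The following rule, generalized cross-validation, does not use it.

**Corollary 4.** *Consider a sequence of lasso problems and numbers $K$ with $R/\rho\to\infty$, $\kappa R/K\to0$ and $\kappa K/n\to0$. Let $\tilde\lambda$ minimize*
$$\mathrm{GCV}(\lambda)=\|y-\hat\mu_\lambda\|^2/(1-d_\lambda/n)^2$$
*over $\{\lambda:d_\lambda\le K\}$, up to a factor $1+1/n$. Then $L(\tilde\lambda)/L^*\to1$ in probability.*

### Previous results

For *linear* estimators, the optimality of $C_p$ is classical. Li [11] proved asymptotic efficiency, and Kneip [10] obtained a remainder of order $1+\sqrt R$ for ordered linear smoothers. Tibshirani and Rosset [18] and Cauchois, Ali and Duchi [5] bound the excess optimism for linear families.

For the lasso and other nonlinear estimators, the strongest results I know are the following.

- **Orthogonal design.** Donoho and Johnstone [7] obtain a remainder $\sqrt n\log^{O(1)}n$. They switch to a fixed threshold for sparse signals, where this remainder dominates the oracle risk.
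- **Negligible shrinkage.** Flynn, Hurvich and Simonoff [9], extending Zhang, Li and Tsai [22], prove efficiency for well-conditioned, misspecified models with $p/n\to0$. They allow non-Gaussian noise, but require the shrinkage to be negligible for every candidate $\lambda$.
- **I.i.d. Gaussian design with $n\asymp p$.** Mousavi, Maleki and Baraniuk [15] and Miolane and Montanari [14] show that tuning by SURE-type risk estimates costs $o(n)$.
- **General nonlinear families.** Bellec and Zhang [4] compute the variance of SURE and deduce oracle inequalities for a fixed finite list of Lipschitz estimators. The remainder grows polynomially with the length of the list. Barnhard [2] treats compact parametric families under regularity conditions on the estimators and their derivatives.
- **Other selectors.** Penalized selection [1] needs no design condition, but its oracle bound carries an extra term of order $d_\lambda\log p$. The cross-validated lasso has nearly optimal sparse rates under conditions on a random design [6].

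To my knowledge, Theorems 1 and 2 are the first oracle inequalities for $C_p$ over the whole path with an arbitrary design. The proofs use none of the results above.

### Method

The proof has three ingredients.

1. A small-ball argument shows that the Jacobian of the fit, although discontinuous in $\lambda$, has a logarithmic modulus of continuity along the path, up to an additive constant.
2. A Gaussian change of variables gives exponential tails for the error in Stein's identity. This is the finite-dimensional Ramer–Kusuoka formula [16, 21], related to the Steiner formula arguments of [13].
3. We chain along a *data-dependent* net of the path. This is possible because the points that the change of variables sends to a given image themselves trace a regularization path, and so few of them can be net points.

## 2. A uniform form of Stein's identity

In this section and the next, $y=\mu+\varepsilon\sim N(\mu,I_k)$ with $k\ge1$, and $h:\mathbb R^k\to\mathbb R$ is convex. Put
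$$\theta_\lambda(y)=\arg\min_\theta\ \tfrac12\|y-\theta\|^2+\lambda h(\theta),\qquad r_\lambda(y)=y-\theta_\lambda(y).$$
We use three standard facts about proximal maps:

- $\theta_\lambda$ and $r_\lambda$ are 1-Lipschitz in $y$;
- $\theta_\lambda$ is the gradient of a convex function;
- $\theta_\lambda(y)$ is continuous in $\lambda$.

A *piece* is a pair $F=(V_F,a_F)$, where $V_F$ is a linear subspace and $a_F\in V_F$. Let $P_F$ be the orthogonal projection onto $V_F$, and let $d_F=\dim V_F$. The piece is *active* at $(y,\lambda)$ if
$$\theta_\lambda(y)=P_Fy-\lambda a_F .$$
We assume that a finite family $\mathcal F$ contains an active piece at every $(y,\lambda)$, and that for some $\kappa\ge0$ and $H\ge1$,
$$\sum_{F\in\mathcal F}e^{-\kappa d_F}\le e^H.\tag{3}$$
From now on, all pieces belong to $\mathcal F$. For $F$ active at $(y,\lambda)$, define
$$Z(\lambda,F)=\langle\varepsilon,\theta_\lambda-\mu\rangle-d_F,\qquad s(\lambda,F)=1+\|\theta_\lambda-\mu\|^2+d_F .$$

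**Theorem 5.** *For $x\ge1$, with probability at least $1-e^{-x}$, for all $\lambda>0$ and all active $F$,*
$$|Z(\lambda,F)|\le C\Big(\sqrt{s\ell}+\ell+\sqrt w\,\log(e+w/\ell^2)\Big).\tag{4}$$
*Here $s=s(\lambda,F)$, $w=H+\kappa s$ and $\ell=x+4\kappa+\log(k+s+H)$.*

## 3. Proof of Theorem 5

Fix $\lambda$. Two distinct pieces can both be active only on a proper affine subspace of values of $y$. Off these finitely many subspaces, the active piece $F$ is unique and, by continuity, locally constant. There $\nabla\theta_\lambda=P_F$.

A difference of two orthogonal projections has its eigenvalues in $[-1,1]$. It follows that every map $\theta_\lambda-\theta_{\lambda'}$ is 1-Lipschitz.

Now fix $y$. The path $\lambda\mapsto\theta_\lambda(y)$ is a continuous selection from finitely many affine functions. It is therefore piecewise affine, with speed $\|a_F\|$ for an active piece $F$.

### 3.1 A regularization path makes few large moves

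**Lemma 6.** *Let $Q$ be differentiable and $c$-strongly convex, and let $\vartheta_\lambda=\arg\min(Q+\lambda h)$. Then $Q(\vartheta_\lambda)$ is nondecreasing in $\lambda$.*

*Let $I_1,\dots,I_\nu\subset(0,\infty)$ be sets, each lying entirely to the left of the next. Suppose each contains two points with $\|\vartheta_\lambda-\vartheta_{\lambda'}\|>\eta$, and a point with $\|\nabla Q(\vartheta_\lambda)\|\le B$. Then $\nu\le1+B^2/(c\eta)^2$.*

*Proof.* Let $\lambda<\lambda'$. Adding the two optimality inequalities gives $h(\vartheta_{\lambda'})\le h(\vartheta_\lambda)$. Since $-\nabla Q(\vartheta_\lambda)\in\lambda\,\partial h(\vartheta_\lambda)$, this implies $\langle\nabla Q(\vartheta_\lambda),\vartheta_{\lambda'}-\vartheta_\lambda\rangle\ge0$. Therefore
$$Q(\vartheta_{\lambda'})-Q(\vartheta_\lambda)\ge\tfrac c2\|\vartheta_{\lambda'}-\vartheta_\lambda\|^2 .$$
So $Q(\vartheta_\lambda)$ increases by at least $c\eta^2/2$ across each of $I_1,\dots,I_{\nu-1}$. At some point of $I_\nu$, strong convexity gives $Q-\min Q\le\|\nabla Q\|^2/(2c)\le B^2/(2c)$. ∎

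Taking $Q=\frac12\|y-\cdot\|^2$ shows in particular that $\|r_\lambda(y)\|$ is nondecreasing in $\lambda$.

### 3.2 Nearby fits have nearby Jacobians

Let $\|\cdot\|_*$ denote the nuclear norm. Both $|d_F-d_{F'}|$ and $\|P_F-P_{F'}\|_{\rm HS}^2$ are at most $\|P_F-P_{F'}\|_*$.

**Lemma 7.** *With probability at least $1-e^{-x}$, the following holds for all $\lambda,\lambda',\tau>0$. If $F$ is active at $(y,\lambda)$, $F'$ is active at $(y,\lambda')$, and $\|\theta_\lambda-\theta_{\lambda'}\|\le e^{-\tau}/k$, then*
$$\|P_F-P_{F'}\|_*\le3+\frac{2H+\kappa(d_F+d_{F'})+x}{\tau}.$$

*Proof.* Fix $F,F'$. Let $W$ be the numerator above and let $A=P_F-P_{F'}$. Let $\nu$ be the number of eigenvalues of $A$ of absolute value at least $1/k$. Then $\|A\|_*\le\nu+1$, so we may assume $\nu\ge3$.

Inside the span of the corresponding eigenvectors, choose a subspace $U$ of dimension $\nu-2$ orthogonal to $a_F$ and $a_{F'}$. The Gaussian vector $P_UAy$ has covariance at least $k^{-2}I_U$, so its density is at most $(k/\sqrt{2\pi})^{\nu-2}$. A ball of radius $u$ lies in a cube of side $2u$, and hence
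$$\mathbb P(\|P_UAy\|\le u)\le(ku)^{\nu-2}.$$
By (3), $\sum_{F,F'}e^{-W}\le e^{-x}$. So with probability at least $1-e^{-x}$, every pair with $\nu\ge3$ satisfies
$$\|P_UAy\|>e^{-W/(\nu-2)}/k .$$
If the pieces are active as stated, then $P_UAy=P_U(\theta_\lambda-\theta_{\lambda'})$, whatever $\lambda$ and $\lambda'$ are. Hence $W/(\nu-2)>\tau$, which gives the claim. ∎

### 3.3 A deterministic grid

**Lemma 8.** *For $B,\delta>0$ there is a deterministic set $\Lambda\subset(0,\infty)$ of $2^N$ points, with $2\le 2^N\le2|\mathcal F|(1+B/\delta)$, that has the following property. Whenever $\|r_\lambda(y)\|\le B$, some $\bar\lambda\in\Lambda$ satisfies $\|\theta_\lambda(y)-\theta_{\bar\lambda}(y)\|\le\delta$.*

*Proof.* If every $a_F$ is zero, the path is constant and any two points will do. Otherwise take the points $i\delta/\|a_F\|$, for all $F$ with $a_F\ne0$ and all integers $1\le i\le1+B/\delta$.

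If $\lambda$ is below the smallest point, let $\bar\lambda$ be that point. The speed of the path never exceeds $\delta/\bar\lambda$, which gives the claim.

Otherwise let $\bar\lambda$ be the largest point not exceeding $\lambda$. Suppose $F$ is active at some $u\in(\bar\lambda,\lambda)$ and $a_F\ne0$. Then
$$u\|a_F\|=\|P_Fr_u\|\le\|r_\lambda\|\le B.$$
So $u$ lies below the last grid point belonging to $F$. The interval $(\bar\lambda,\lambda)$ contains no grid point, and therefore $\lambda-\bar\lambda\le\delta/\|a_F\|$. Thus the speed on this interval is at most $\delta/(\lambda-\bar\lambda)$.

Finally, add arbitrary points to reach a power of two. ∎

This grid is far too large for a union bound. The next lemma pays only for its logarithm $N$.

### 3.4 Exponential moments on a data-dependent net

Order $\Lambda$ and halve it repeatedly into *blocks* of consecutive points. The blocks that are not singletons form $N$ generations. Each such block has two *anchors*, namely the first points of its two halves. Put
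$$\operatorname{diam}_I(y)=\max_{\lambda,\lambda'\in I}\|\theta_\lambda(y)-\theta_{\lambda'}(y)\|,$$
which is 1-Lipschitz in $y$. Call a block $I$ *$\delta$-large at $y$* if $\operatorname{diam}_I(y)>\delta$ or $I=\Lambda$.

Fix $B\ge1$ and define two sets.

- $\mathcal A_\delta(y)$ consists of the anchors $\lambda$ of $\delta$-large blocks that satisfy $\|r_\lambda(y)\|\le B$.
- $\mathcal B_\delta(y)$ consists of the pairs $(\lambda,\lambda')$ such that $\lambda$ is an anchor of a $\delta$-large block $I$, $\lambda'$ is an anchor of a block $I'\supseteq I$, $\|r_\lambda(y)\|\le B$, and $\|\theta_\lambda(y)-\theta_{\lambda'}(y)\|\le1$.

For a Lipschitz map $g:\mathbb R^k\to\mathbb R^k$, evaluated at $y$, write
$$Z[g]=\langle\varepsilon,g\rangle-\operatorname{div}g,\qquad v[g]=\|g\|^2+\|\nabla g\|_{\rm HS}^2,\qquad \mathcal E_t[g]=\exp\big(-tZ[g]-t^2v[g]\big).$$

**Lemma 9.** *Let $\delta>0$, $0<|t|\le\frac14$ and $M(\delta)=2N(1+16B^2/\delta^2)$. Then*
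$$\mathbb E\sum_{\lambda\in\mathcal A_\delta(y)}\mathcal E_t[\theta_\lambda-\mu]\le M(\delta),\qquad \mathbb E\sum_{(\lambda,\lambda')\in\mathcal B_\delta(y)}\mathcal E_t[\theta_\lambda-\theta_{\lambda'}]\le M(\delta)^2 .$$

*Proof.* **Step 1: change of variables.** Let $G$ be either the constant map $\mu$ or one of the maps $\theta_{\lambda'}$. Put $g=\theta_\lambda-G$ and $T_{\lambda,G}=\mathrm{id}+tg$. Since $g$ is 1-Lipschitz, $T_{\lambda,G}$ is a bi-Lipschitz bijection of $\mathbb R^k$.

The matrix $\nabla g$ is symmetric with eigenvalues in $[-1,1]$. Also $\log(1+u)\ge u-u^2$ for $|u|\le\frac14$. Writing $\varphi$ for the density of $N(\mu,I_k)$, we get almost everywhere
$$\varphi(T_{\lambda,G}\,y)\det(I+t\nabla g)=\varphi(y)\,e^{-t\langle\varepsilon,g\rangle-t^2\|g\|^2/2}\det(I+t\nabla g)\ge\varphi(y)\,\mathcal E_t[g].$$
So for every Borel set $\Omega$,
$$\mathbb E\big(1_\Omega(y)\,\mathcal E_t[g]\big)\le\int1_\Omega(T_{\lambda,G}^{-1}z)\,\varphi(z)\,dz.\tag{5}$$
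We sum (5) over the indices. It remains to bound, for each fixed $z$, the number of indices that contribute on the right.

**Step 2: the preimages trace a regularization path.** Fix $z$ and $G$. Put $y_\lambda=T_{\lambda,G}^{-1}z$ and $\vartheta_\lambda=\theta_\lambda(y_\lambda)$.

The map $\mathrm{id}-tG$ is the gradient of a $\frac34$-strongly convex function. Its inverse is therefore $\nabla\Phi$, where $\Phi$ is the conjugate function, and this inverse is $\frac43$-Lipschitz. The equation $T_{\lambda,G}\,y_\lambda=z$ reads $y_\lambda=\nabla\Phi(z-t\vartheta_\lambda)$. Consequently, for all $\lambda,\lambda^*$,
$$\|y_\lambda-y_{\lambda^*}\|\le\tfrac13\|\vartheta_\lambda-\vartheta_{\lambda^*}\|.\tag{6}$$
Define
$$Q(\vartheta)=\tfrac12\|\vartheta\|^2+t^{-1}\Phi(z-t\vartheta).$$
Its gradient $\vartheta-\nabla\Phi(z-t\vartheta)$ is the identity minus a $\frac13$-Lipschitz map. So $Q$ is $\frac23$-strongly convex. Moreover,
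$$-\nabla Q(\vartheta_\lambda)=r_\lambda(y_\lambda)\in\lambda\,\partial h(\vartheta_\lambda).$$
Hence $\vartheta_\lambda=\arg\min(Q+\lambda h)$, with a single function $Q$ for all $\lambda$.

**Step 3: counting $\lambda$.** Suppose $\lambda\in\mathcal A_\delta(y_\lambda)$, as an anchor of a $\delta$-large block $I\ne\Lambda$. Then $\|\nabla Q(\vartheta_\lambda)\|\le B$. By the triangle inequality and (6), some $\lambda^*\in I$ satisfies
$$\tfrac\delta2<\|\theta_\lambda(y_\lambda)-\theta_{\lambda^*}(y_\lambda)\|\le\|\vartheta_\lambda-\vartheta_{\lambda^*}\|+\|y_\lambda-y_{\lambda^*}\|\le\tfrac43\|\vartheta_\lambda-\vartheta_{\lambda^*}\| .$$
Apply Lemma 6 with $c=\frac23$ and $\eta=\frac38\delta$. Each generation contains at most $1+16B^2/\delta^2$ such blocks, and this bound also covers the generation $\{\Lambda\}$.

So at most $M(\delta)$ values of $\lambda$ satisfy $\lambda\in\mathcal A_\delta(y_\lambda)$. With $G=\mu$, this proves the first inequality.

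**Step 4: counting $\lambda'$.** Suppose that $(\lambda,\lambda')\in\mathcal B_\delta(y)$, with blocks $I\subseteq I'$, and that $z=y+t(\theta_\lambda(y)-\theta_{\lambda'}(y))$. Both $\lambda$ and $\lambda'$ lie in $I'$, so
$$\|z-y\|\le\tfrac14\min\{1,\operatorname{diam}_{I'}(y)\}.$$
Thus $\|r_\lambda(z)\|\le2B$, and either $I'=\Lambda$ or $\operatorname{diam}_{I'}(z)>\frac34\delta$.

Apply Lemma 6 with $Q=\frac12\|z-\cdot\|^2$. Given $z$, there are at most $1+16B^2/\delta^2$ possible blocks $I'$ in each generation, and so at most $M(\delta)$ possible values of $\lambda'$. For each of them, Step 3 with $G=\theta_{\lambda'}$ leaves at most $M(\delta)$ values of $\lambda$. ∎

### 3.5 Chaining

Fix deterministic numbers $s,x\ge1$, and define $w$ and $\ell$ from them as in Theorem 5. We first show that, with probability at least $1-6e^{-x}$, the bound (4) holds for all active $(\lambda,F)$ with $s(\lambda,F)\le s$.

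Put
$$\ell_j=2^j\ell,\qquad\delta_j=\frac{e^{-\ell_j}}{2k},\qquad J=\min\{j\ge0:\ell_j\ge\sqrt w\},\qquad B=\sqrt k+\sqrt{2x}+\sqrt s+1 .$$
Take the grid of Lemma 8 for $B$ and $\delta_J$. By (3), $|\mathcal F|\le e^{H+\kappa k}$. Also $\ell_J\le\ell+2\sqrt w$. Hence $k$, $B$ and $N$ are all at most $e^{C\ell}$, and
$$\log M(\delta_j)\le C\ell_j.\tag{7}$$

We work on the event where Lemma 7 holds, $\|\varepsilon\|\le\sqrt k+\sqrt{2x}$, and every grid point has a unique active piece. By Gaussian concentration, this event has probability at least $1-2e^{-x}$.

**The chain.** Let $s(\lambda,F)\le s$. Then $\|r_\lambda\|\le\|\varepsilon\|+\sqrt s\le B-1$, so Lemma 8 provides a point $\bar\lambda\in\Lambda$.

For $0\le j\le J$, let $I_j$ be the smallest $\delta_j$-large block containing $\bar\lambda$. The half of $I_j$ that contains $\bar\lambda$ is not $\delta_j$-large, so it has diameter at most $\delta_j$. Let $\pi_j$ be the first point of that half. The blocks $I_j$ decrease with $j$, and so do these halves. Therefore
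$$\|\theta_{\pi_j}-\theta_\lambda\|\le2\delta_j\le1,\qquad\|\theta_{\pi_j}-\theta_{\pi_{j-1}}\|\le\delta_{j-1}.\tag{8}$$
In particular $\|r_{\pi_j}\|\le B$. So $\pi_0\in\mathcal A_{\delta_0}(y)$, and $(\pi_j,\pi_{j-1})\in\mathcal B_{\delta_j}(y)$ for $j\ge1$.

Let $F_j$ be the piece active at $\pi_j$. Put $g_0=\theta_{\pi_0}-\mu$ and $g_j=\theta_{\pi_j}-\theta_{\pi_{j-1}}$, with the indices held fixed when differentiating. Then
$$Z(\pi_J,F_J)=\sum_{j=0}^JZ[g_j].$$

**Sizes of the links.** Apply Lemma 7 to $F$ and $F_j$ with $\tau=\ell$. Since $\ell\ge x$ and $\ell\ge4\kappa$,
$$d_{F_j}\le s+4+\frac{2H}\ell+\frac{s+d_{F_j}}4 .$$
So $d_{F_j}\le C(s+H/\ell)$, and hence $\kappa d_{F_j}\le Cw$.

Apply Lemma 7 again, using (8). Taking $\tau=\ell_{j-1}$ for the links and $\tau=\ell_J$ for the endpoint gives
$$v[g_0]\le v_0:=C(s+H/\ell),\qquad v[g_j]\le v_j:=C(1+w/\ell_j)\quad(j\ge1),$$
$$|d_F-d_{F_J}|\le C(1+w/\ell_J)\le C\sqrt w .$$
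The numbers $v_j$ are deterministic. Since $2\delta_J\|\varepsilon\|\le1$, the last bound gives
$$|Z(\lambda,F)-Z(\pi_J,F_J)|\le C\sqrt w.$$

**Deviations of the links.** At level $j$, apply Lemma 9 with $\delta=\delta_j$ and $t=\pm t_j$, where
$$t_j=\tfrac14\sqrt{\ell_j/(\ell_j+v_j)} .$$
Use its first inequality for $j=0$ and its second for $j\ge1$. By Markov's inequality and (7), outside an event of probability $2e^{-\ell_j}$, every map $g$ in the corresponding sum satisfies
$$t_j|Z[g]|\le C\ell_j+t_j^2v[g].$$
These exceptional events do not depend on $(\lambda,F)$, and their probabilities sum to at most $4e^{-x}$. Off them, $|Z[g_j]|\le C\sqrt{\ell_j(\ell_j+v_j)}$.

For $1\le j\le J$ we have $\ell_j\le2\sqrt w$. Therefore
$$|Z[g_0]|\le C(\ell+\sqrt{s\ell}+\sqrt H),\qquad|Z[g_j]|\le C\sqrt w\quad(1\le j\le J).$$
Since $J\le C\log(e+w/\ell^2)$, summing these bounds proves the claim for fixed $s$.

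**Removing the bound on $s$.** Apply the claim with $(s,x)$ replaced by $(2^i,x+i+3)$, for $i=0,1,\dots$. The total failure probability is less than $e^{-x}$. For a given $(\lambda,F)$, use the least $i$ with $2^i\ge s(\lambda,F)$. This changes $s$, $w$ and $\ell$ by bounded factors, which proves Theorem 5. ∎

## 4. Proofs of the oracle inequalities

### Reduction to Section 2

Let $V_0=X\,\mathrm{null}(D)$ and $E=\mathrm{col}(X)\cap V_0^\perp$. Then $k=\dim E\le\operatorname{rank}D$. On $E$, define the finite convex function
$$h(\theta)=\min\{\|D\beta\|_1:P_EX\beta=\theta\}.$$
Adding an element of $\mathrm{null}(D)$ to $\beta$ changes neither $D\beta$ nor $P_EX\beta$. Hence
$$\hat\mu_\lambda=P_{V_0}y+\theta_\lambda(P_Ey).$$
We apply Section 2 in the space $E$, with data $P_Ey$ and mean $P_E\mu$.

The optimality conditions give $X^\top r_\lambda=\lambda D^\top\gamma$ for a vector $\gamma$ with $\gamma_S=\operatorname{sign}(D_S\hat\beta_\lambda)$. Let $V=P_EX\,\mathrm{null}(D_{-S})$. Then $\dim V=d_\lambda-\dim V_0$ and $\theta_\lambda\in V$. Moreover,
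$$\langle P_EXb,r_\lambda\rangle=\lambda\,\gamma_S^\top D_Sb\qquad\text{for all }b\in\mathrm{null}(D_{-S}).\tag{9}$$
So $a=P_Vr_\lambda/\lambda$ depends only on the sign vector of $D\hat\beta_\lambda$, and $\theta_\lambda=P_Vy-\lambda a$. Thus $F=(V,a)$ is an active piece. Let $\mathcal F$ be the family of all pieces that arise in this way.

We verify (3) in the two cases.

- *Independent rows.* The space $V$ is spanned by the vectors $\tilde x_j=P_EXD^+e_j$ for $j\in S$. By (9), $\langle\tilde x_j,a\rangle=\gamma_j$. A piece of dimension $i$ is therefore determined by $i$ indices that form a basis, together with their signs. With $\kappa=\log(3m)$,
$$\sum_Fe^{-\kappa d_F}\le(1+2e^{-\kappa})^m\le e.$$
So (3) holds with $H=1$.
- *General $D$.* An arrangement of $m$ hyperplanes in $\mathbb R^q$ has at most $\sum_{i\le q}2^i\binom mi\le(2em/q)^q$ faces of all dimensions. (The maximal number satisfies $f(m,q)\le f(m-1,q)+2f(m-1,q-1)$.) This bounds the number of sign vectors of $D\beta$. So (3) holds with $\kappa=0$ and $H=q\log(2em/q)$.

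Let $\mu_\perp$ be the component of $\mu$ orthogonal to $\mathrm{col}(X)$, and let $L_0(\lambda)=\|\theta_\lambda-P_E\mu\|^2$. Expanding the squares gives
$$L(\lambda)=L_0(\lambda)+\|P_{V_0}\varepsilon\|^2+\|\mu_\perp\|^2,\qquad\mathrm{Cp}(\lambda)=L(\lambda)+\Xi-2Z(\lambda,F),\tag{10}$$
where
$$\Xi=\|\varepsilon\|^2-n-2\big(\|P_{V_0}\varepsilon\|^2-\dim V_0\big)+2\langle\varepsilon,\mu_\perp\rangle$$
has mean zero. If $k=0$, the fit does not depend on $\lambda$ and $Z=0$. So we assume $k\ge1$.

*Remark.* The formula in [19] uses the dual boundary set $\{i:|\gamma_i|=1\}$ in place of $S$. The reduction applies to that choice as well. Theorem 1 is then unchanged, and Theorem 2 holds with $H=m\log3$.

### Proof of Theorem 1

**(a)** Write $s=s(\lambda,F)$, $Z=Z(\lambda,F)$ and $L_0=L_0(\lambda)$. Here $w\le2\kappa s$ and $4\kappa\le\ell\le x+5\kappa+\log s$. Also $\log s\le2\kappa\log(e+s/\kappa)$ and $\log s\le\sqrt s$. So (4) becomes
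$$|Z|\le C\Big(\sqrt{sx}+x+\kappa+\sqrt{\kappa s}\,\log(e+s/\kappa)\Big).\tag{11}$$

We next bound $s$ in terms of the loss. The vector $\theta_\lambda-P_E\mu$ lies in the subspace $V_F+\mathbb R\,P_E\mu$. By Gaussian concentration and (3), with probability at least $1-e^{-x}$, the projection of $\varepsilon$ onto each such subspace has norm at most
$$\sqrt{d_F+1}+\sqrt{2(1+\kappa d_F+x)}.$$
Since $d_F=\langle\varepsilon,\theta_\lambda-P_E\mu\rangle-Z$, we obtain
$$s\le1+L_0+C\sqrt{L_0(\kappa s+x)}+|Z|\le\tfrac s2+C\big(\kappa(1+L_0)+x\big).$$
The last step uses (11) and the inequality $\sqrt u\log(e+u)\le\eta u+C_\eta$, with $u=s/\kappa$ and a small constant $\eta$. Hence
$$s\le C\big(\kappa(1+L_0)+x\big),$$
which proves (2).

Substitute this bound into (11). If $x\le\kappa(1+L_0)$, then $s\le C\kappa(1+L_0)$ and $|Z|\le C\Psi_x(L_0)$. Otherwise $s+\kappa\le Cx$ and $|Z|\le Cx$. Now (1) follows from (10), because $L_0\le L$. Replacing $x$ by $x+1$ accounts for the two exceptional events.

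**(b)** Compare $\hat\lambda$ with values of $\lambda$ along which $L(\lambda)\to L^*$. Since $L^*\le\hat L$, the bound (1) gives
$$\hat L\le L^*+C\Psi_x(\hat L).\tag{12}$$
For every $\eta>0$ we have $\Psi_x(u)\le\eta u+C_\eta(\rho+\kappa x)$. This holds because $\kappa\log(e+u)\le\eta\sqrt u$ once $u\ge C_\eta\rho$.

So (12) implies $\hat L\le2L^*+C(\rho+\kappa x)$. By monotonicity of $\Psi_x$,
$$\Psi_x(\hat L)\le\Psi_x(4L^*)+\Psi_x\big(C(\rho+\kappa x)\big)\le C\big(\Psi_x(L^*)+\rho+\kappa x\big).\tag{13}$$
Together with (12), this proves (b).

**(c)** Let $\xi$ be the least integer $x\ge1$ for which the event in (a) occurs. Then $\mathbb P(\xi>x)\le e^{-x}$ for integers $x\ge1$, so $\mathbb E\xi\le2$.

By (1), (12) and (13), both $\hat L-L^*$ and $|\mathrm{Cp}(\hat\lambda)-\hat L-\Xi|$ are at most $C(\Psi_\xi(L^*)+\rho+\kappa\xi)$. Take expectations, using Cauchy–Schwarz, the concavity of $\sqrt u\log(e+u)$, and $\mathbb E\,\Xi=0$. ∎

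### Proof of Theorem 2

Here $\kappa=0$ and $d_F\le k\le H$. So (4) gives $|Z|\le C\Gamma(L_0)$, where
$$\Gamma(u)=\sqrt{(H+u)\big(x+\log(eH+u)\big)}+x+\sqrt H\log(eH).$$
This function is increasing, and $\Gamma(u)\le\eta u+C_\eta(H+x)$ for every $\eta>0$.

As $\lambda\downarrow0$, $\theta_\lambda\to P_Ey$. So with probability at least $1-e^{-x}$,
$$\inf_\lambda L_0(\lambda)\le\|P_E\varepsilon\|^2\le C(H+x).$$
As in (12),
$$L_0(\hat\lambda)\le\inf_\lambda L_0(\lambda)+C\,\Gamma(L_0(\hat\lambda)).$$
It follows that $L_0(\hat\lambda)\le C(H+x)$, and therefore
$$\Gamma(L_0(\hat\lambda))\le C\big(\sqrt H\log(eH)+\sqrt{Hx}+x\big).$$
By (10), this bounds both $\hat L-L^*$ and $|\mathrm{Cp}(\hat\lambda)-\hat L-\Xi|$, up to a constant. Replace $x$ by $x+1$, and integrate the tail to obtain the bounds in expectation. ∎

### Proof of Corollary 4

All estimates below are uniform over $\{\lambda:d_\lambda\le K\}$. Write $L=L(\lambda)$ and $d=d_\lambda$.

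Since $R/\rho\to\infty$, we have $\kappa\log(e+R)/\sqrt R\to0$. Theorem 1(a) then gives $Z=o_P(L+R)$ and $d=O_P(\kappa(1+L))$. Also $\langle\varepsilon,\mu_\perp\rangle=O_P(\sqrt R)$, because $\|\mu_\perp\|^2\le R$. So by (10),
$$\|y-\hat\mu_\lambda\|^2=\|\varepsilon\|^2-2d+L+o_P(L+R).$$
Multiply by $(1-d/n)^{-2}=1+2d/n+O(d^2/n^2)$, and use $\|\varepsilon\|^2=n+O_P(\sqrt n)$. This gives
$$\mathrm{GCV}(\lambda)=\|\varepsilon\|^2+L+o_P(L+R)+O_P(1+d^2/n).$$
The last term is also $o_P(L+R)$, since $d^2/n\le(\kappa K/n)\,O_P(1+L)$.

The variable $\sqrt{L^*}$ is 1-Lipschitz in $y$, so $L^*/R\to1$ in probability. Every $\lambda$ with $L(\lambda)\le L^*+1$ therefore has $d_\lambda=O_P(\kappa R)$ by (2), and is eligible with probability tending to one. Comparing $\tilde\lambda$ with such a $\lambda$ finishes the proof. ∎

## 5. Proof of Proposition 3

Write $\mathrm{RSS}=\|y-\hat\mu_\lambda\|^2$, so that $\mathrm{Cp}+n=\mathrm{RSS}+2d_\lambda$.

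### Part (a)

Let $n=p=k+1$, $X=\operatorname{diag}(1,k^2,\dots,k^2)$ and $\mu=(\sqrt k,0,\dots,0)$. Write $y=(y_0,\varepsilon')$. The lasso soft-thresholds $y_0$ at $\lambda$ and the other coordinates at $\lambda/k^2$. Taking $\lambda$ large shows that $L^*\le k$.

Consider the event
$$\sqrt k\le y_0\le2\sqrt k,\qquad\|\varepsilon'\|^2\ge k+\sqrt k .$$
Its probability tends to $\frac12\,\mathbb P(N(0,2)\ge1)>0.11$.

Apply (1) with $x=\log k$ to the last $k$ coordinates alone. With probability tending to one, they contribute at least $\|\varepsilon'\|^2-C\log^3k$ to $\mathrm{RSS}+2d_\lambda$, for every $\lambda$.

On both events, every $\lambda\ge y_0$ has
$$\mathrm{RSS}+2d_\lambda\ge2k+\sqrt k-C\log^3k.$$
As $\lambda\downarrow0$, the same quantity tends to $2k+2$. So for large $k$ we have $\hat\lambda<y_0\le2\sqrt k$. Then $\sqrt{\hat L}\ge\|\varepsilon'\|-2/k$, and hence $\hat L\ge k+\sqrt k-o(1)$. ∎

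### Part (b)

We build $k$ independent blocks. The degrees of freedom of each block oscillate so quickly in $\lambda$ that all blocks are sometimes at their minimum together.

**The design.** Let $n=2k$ and $\delta=25^{-k}/(20k^2)$. We choose phases $\omega_i\in[0,1]$ and a number $A\ge k^2$ below. The design is block diagonal. Block $i$ lives in $\mathbb R^2$, has mean $(A,0)$, and has the columns
$$(A,t)/c_t,\qquad c_t=2k^2+t^2/2,\qquad t\in\mathcal T_i:=\delta(\mathbb Z+\omega_i)\cap[-k,k].$$
Thus $\log p\le Ck$. Write the data in block $i$ as $(A+\zeta_i,z_i)$.

Call $\alpha\in(0,\frac45]$ *good* if for every $i$ there is a $t_i\in\mathcal T_i$ with $|\alpha z_i-t_i|<\delta/10$.

**Good values exist.** Take the $\omega_i$ independent and uniform. For $\alpha_0\in\{0,\frac34\}$, try the values
$$\alpha_j=\alpha_0+j\delta k^2,\qquad1\le j\le25^k.$$
Say that trial $j$ succeeds if $\alpha_jz_i/\delta-\omega_i$ is within $\frac1{10}$ of an integer for every $i$. Modulo one, these $k$ numbers are uniform and independent of $z$. So each trial succeeds with probability $5^{-k}$.

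For $j\ne j'$, the density of $(j-j')k^2z_i$ modulo one is at most $1+k^{-2}$. Indeed, a unimodal density $f$ satisfies $\sum_{l\in\mathbb Z}f(u+l)\le1+\max f$. So two distinct trials both succeed with probability at most $25^{-k}(1+k^{-2})^k$.

By Chebyshev's inequality, some trial succeeds with probability $1-o(1)$. Also $\max_i|z_i|\le k-1$ with probability $1-o(1)$. By Fubini's theorem we may fix the phases so that, with probability $1-o(1)$, both $(0,\frac1{20}]$ and $(\frac34,\frac45]$ contain a good trial value.

**The solution at a good value.** Let $\alpha$ be good and put $\lambda=(1-\alpha)/\alpha$. In block $i$, with $t=t_i$, consider the fit $b(A,t)$, where
$$b=\frac{A(A+\zeta_i)+tz_i-\lambda c_t}{A^2+t^2}.$$
Its residual $(u,v)$ satisfies $Au+tv=\lambda c_t$. As $A\to\infty$, we have $b\to1$ and $(u,v)\to(0,z_i-t)$. Moreover,
$$|z_i-t-\lambda t|=\frac{|\alpha z_i-t|}\alpha<\frac{\delta}{10\alpha}\le\frac{\lambda\delta}2 .$$
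So for large $A$ we have $b>0$ and $|v-\lambda t|<\lambda\delta/2$.

Any other $t'\in\mathcal T_i$ has $|t'-t|\ge\delta$. Therefore
$$Au+t'v=\lambda c_t+(t'-t)v<\lambda c_t+\lambda t(t'-t)+\tfrac\lambda2(t'-t)^2=\lambda c_{t'},$$
$$Au+t'v\ge2\lambda k^2-2k\lambda(k+\delta/2)>-\lambda c_{t'} .$$
These are the lasso optimality conditions, with strict inequality at all the other columns. So every solution uses exactly one column in each block, and $d_\lambda=k$.

There are finitely many trial values. We can therefore fix $A$ so large that, with probability $1-o(1)$, this conclusion holds at every good trial value, and the whole residual vector is within distance one of its limit.

**Conclusion.** The following statements hold with probability $1-o(1)$. A good $\alpha\le\frac1{20}$ gives
$$L^*\le\|\zeta\|^2+\alpha^2\|z\|^2+o(k)\le1.01\,k .$$
A good $\alpha>\frac34$ gives $\mathrm{RSS}+2d_\lambda\le(2+\frac1{16}+o(1))k$, so the same bound holds at $\hat\lambda$.

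A block with no selected column would contribute at least $(A+\zeta_i)^2>3k$ to $\mathrm{RSS}$. Hence $d_{\hat\lambda}\ge k$, and $\mathrm{RSS}\le(\frac1{16}+o(1))k$ at $\hat\lambda$. Finally,
$$\sqrt{\hat L}\ge\|\varepsilon\|-\sqrt{\mathrm{RSS}}\ge\big(\sqrt2-\tfrac14-o(1)\big)\sqrt k .$$
So $\hat L\ge1.35\,k\ge1.3\,L^*+0.03\,k$. Since $\log p\le Ck$, the claim follows. ∎

## 6. What remains open

The additive term in Theorem 1 is of order $(\log p\,\log\log p)^2$, while Proposition 3(b) requires only $\log p$. I do not know the exact order. The constants are absolute but have not been optimized. The proof uses Gaussian noise and a piecewise affine path, so it does not cover the group lasso or the nuclear norm.
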